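\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\TPS}{\mathrm{TPS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}

\title{On Outperforming Maximum Nash Welfare in Maximin Share Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible goods are divided among $n$ agents with additive utilities, the maximum Nash welfare (MNW) rule ensures envy-freeness up to one good (EF1) and Pareto optimality (PO).
However, it may leave an agent with only a $\Theta(n^{-1/2})$ fraction of her maximin share, and no better fraction was known to be compatible with EF1 and PO.
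Other welfarist rules cannot help, since MNW is the only one that guarantees EF1.
We show that MNW can nevertheless be outperformed by a polynomial factor: every instance admits an EF1 and PO allocation in which each agent receives an $\Omega(n^{-2/5})$ fraction of her maximin share.
The guarantee holds for the larger truncated proportional share as well, and the allocation retains a $1-o(1)$ fraction of the maximum Nash welfare.
It is obtained by maximizing an additive welfare function that is tailored to the instance.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Heirs sharing an estate, or colleagues sharing a set of equipment, want a division that treats everyone fairly and wastes nothing.
The theory of \emph{fair division} makes these demands precise and asks which of them can be met together.

What can be demanded when the goods are indivisible?
Three requirements dominate the literature.
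\emph{Envy-freeness up to one good (EF1)} asks that any envy between two agents disappear once a single good is deleted from the envied bundle \citep{LiptonMaMo04,Budish11}.
\emph{Pareto optimality (PO)} asks that no agent can be helped without another being harmed.
The \emph{maximin share (MMS)} of an agent is the utility that she can secure by cutting the goods into one bundle per agent and choosing last \citep{Budish11}; while it cannot always be given in full, a constant fraction of it can \citep{KurokawaPrWa18}.

Any two of the three requirements are compatible.
A Pareto improvement preserves MMS guarantees, so a constant fraction of the MMS can be combined with PO.
It can also be combined with EF1 \citep{AkramiRa25}, and combinations of this kind are under active study \citep{AkramiAsMe26,FeigeFi26}.
As for EF1 and PO, \citet{CaragiannisKuMo19} showed that both are satisfied by the \emph{maximum Nash welfare (MNW)} rule, which maximizes the product of the utilities.

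Much less is known about all three at once.
\citet{CaragiannisKuMo19} proved that, with $n$ agents, MNW gives everyone a fraction $2/(1+\sqrt{4n-3})=\Theta(n^{-1/2})$ of her MMS, and that this bound is tight for MNW.
To our knowledge, it has remained the best MMS guarantee for allocations that are EF1 and PO.
Constant guarantees are known if PO is weakened to a constant approximation of the maximum Nash welfare \citep{FeldmanMaPo24}.
The other standard route to EF1 and PO uses market equilibria \citep{BarmanKrVa18}.
It yields \emph{fractionally} Pareto optimal allocations, i.e., allocations that maximize a weighted sum of the utilities with positive weights.
The next example shows how both routes can fail an agent needlessly.

\begin{example}
\label{ex:intro}
Let $n\ge 5$ and $\delta\in(1/n,1)$.
There are $n-1$ large goods, each worth $2$ to everyone, and $n$ small goods $c_1,\dots,c_n$.
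Agent $i$ values $c_i$ at $\delta$ and every other small good at $1/n$.
Each agent's MMS is her utility for all the small goods, which lies strictly between $1$ and $2$.
If one agent takes all the small goods and the others take one large good each, the allocation is EF1 and PO, and everyone receives her full MMS.
\begin{itemize}
\item Let $\delta=2/\sqrt n$. In an MNW allocation, some agent $i$ has no large good, so by EF1 nobody has two.
If $i$ had utility above $\delta$, she would hold some $c_j$ with $j\neq i$.
Moving $c_j$ to agent $j$, whose utility is at most $3$, would multiply the product of the utilities by at least $(1+\delta/3)(1-\delta/4)>1$.
Hence $i$ has utility at most $2/\sqrt n$.
\item Let $\delta=2/n$. In an allocation maximizing a weighted sum of the utilities, the large goods go to agents of maximum weight, so some agent $i$ of minimum weight has no large good.
She cannot hold $c_j$ for $j\ne i$, so her utility is at most $2/n$.
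\end{itemize}
\end{example}

It is natural to try replacing the product by another function of the utilities.
This is ruled out by a series of characterizations.
Under mild regularity assumptions, MNW is the only \emph{additive welfarist rule} that guarantees EF1 \citep{Suksompong23}, and indeed the only welfarist rule that does so \citep{YuenSu23}; see also \citet{CelineSuTe26}.
\citet{CelineSuYu25} showed that the additive characterization survives even on identical-good, two-value, and (for $n\geq 3$) normalized instances.
They also pointed out that MNW has shortcomings, found alternatives for integer-valued instances, and asked how such alternatives compare with MNW on other measures.

In this paper, we ask whether the $\Theta(n^{-1/2})$ bound is the price of EF1 and PO themselves, or only of the rule that is used to obtain them.

\subsection{Our Results}

We show that the bound belongs to the rule.
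Our main result (Theorem~\ref{thm:main}) is that every instance with additive utilities admits an allocation that is EF1 and PO and gives each agent an $\Omega(n^{-2/5})$ fraction of her MMS.
Neither EF1 nor PO is relaxed.
The same fraction is guaranteed for the \emph{truncated proportional share} of \citet{BabaioffEzFe22}, which is at least the MMS.
Moreover, the loss in Nash welfare vanishes as $n$ grows.
Table~\ref{tab:results} places the result in context.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
\textbf{Route to EF1 and PO} & \textbf{Fraction of the MMS}\\
\midrule
Fractionally Pareto optimal allocations & $O(n^{-1})$ (Example~\ref{ex:intro})\\
Welfarist rules, i.e., MNW & $\Theta(n^{-1/2})$ \citep{CaragiannisKuMo19}\\
Welfare function tailored to the instance & $\Omega(n^{-2/5})$ (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Worst-case MMS guarantees of allocations that are EF1 and PO.}
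\label{tab:results}
\end{table}

Our allocation maximizes a sum $\sum_k f_k(u_k)$ of strictly increasing functions of the utilities, so it is PO by construction.
It escapes the characterizations above because the functions $f_k$ are chosen after inspecting the instance.

The proof proceeds as follows.
In Section~\ref{sec:prices}, we use an MNW allocation to attach a price to the best good in each bundle.
We show that MNW can treat an agent badly only if almost all agents hold a very expensive good.
As in Example~\ref{ex:intro}, the harm is then done by the minor goods that these agents hold in addition.
In Section~\ref{sec:rule}, we therefore flatten the logarithm above a threshold, so that these agents release most of their minor goods.

The difficulty is that an agent on the flat part of her function no longer has EF1 enforced for her by the usual exchange argument.
She might envy a bundle that has accumulated many minor goods, or one that has accumulated several expensive goods.
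We exclude the first possibility by showing that most agents still bid on their former goods.
To exclude the second, we return expensive goods to their former owners along a tree, and show that this would increase the welfare.

Some ingredients come from earlier work.
Our prices adapt the \emph{envy-rank} that \citet{FarhadiHaLa21} defined for matchings, which was recently used to rescale utilities by \citet{Prakash26}.
The first half of the proof of Lemma~\ref{lem:ef1} is the exchange argument of \citet{CaragiannisKuMo19}.
Modified Nash objectives have been used for other purposes, for instance with utility caps \citep{GargHoMe18} and with penalties \citep{AmanatidisKoMa26}.

We stress that the improvement is asymptotic, as we have not optimized the constant factor.
We also do not determine the optimal guarantee; in particular, it remains open whether a constant fraction is possible.

\section{Preliminaries}
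\label{sec:prelim}

An \emph{instance} has a set $N=\{1,\dots,n\}$ of agents and a finite set $M$ of goods.
Agent $i$ has utility $u_i(g)\ge0$ for good $g$, and $u_i(S)=\sum_{g\in S}u_i(g)$ for $S\subseteq M$.
An \emph{allocation} $\cA=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles.
It is
\begin{itemize}
\item \emph{EF1} if, whenever $A_k\ne\varnothing$, each agent $i$ has a good $g\in A_k$ with $u_i(A_k\setminus\{g\})\le u_i(A_i)$;
\item \emph{PO} if no allocation gives every agent at least as much utility and some agent more;
\item an \emph{MNW allocation} if it maximizes the \emph{Nash welfare} $(\prod_i u_i(A_i))^{1/n}$.
\end{itemize}
Following \citet{CelineSuYu25}, we call an instance \emph{positive-admitting} if some allocation gives every agent positive utility.
In such an instance, every MNW allocation is EF1 and PO \citep{CaragiannisKuMo19}.

Logarithms are natural, $\log 0=-\infty$, and $\log^+ x=\max\{0,\log x\}$.
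When we compare an allocation with an alternative, we sometimes leave goods unassigned in the alternative.
This is harmless, since assigning them arbitrarily lowers no utility.

\begin{definition}
The \emph{maximin share} and the \emph{truncated proportional share} of agent $i$ are
\[
\MMS_i=\max_{\cA}\,\min_{k\in N}u_i(A_k)
\qquad\text{and}\qquad
\TPS_i=\max\Big\{t\ge0:\sum_{g\in M}\min\{u_i(g),t\}\ge nt\Big\}.
\]
\end{definition}

We use three simple facts.
First, $\MMS_i\le\TPS_i$, because for $t=\MMS_i$ each bundle of an optimal partition contributes at least $t$ to the sum.
Second, $\sum_g\min\{u_i(g)/t,1\}$ is non-increasing in $t$, so if the defining inequality fails at some $t>0$, then $\TPS_i<t$.
Third, each good contributes at most $t$ to the sum, so
\begin{equation}
\label{eq:tps}
\TPS_i\le u_i(M\setminus W)\qquad\text{for every $W\subseteq M$ with $|W|\le n-1$.}
\end{equation}

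We can now state our result.

\begin{theorem}
\label{thm:main}
Every instance with $n$ agents admits an allocation $\cX=(X_1,\dots,X_n)$ that is EF1 and PO and satisfies
\[
u_i(X_i)\ \ge\ \frac{\TPS_i}{1000\,n^{2/5}}\ \ge\ \frac{\MMS_i}{1000\,n^{2/5}}\qquad\text{for all }i\in N.
\]
Moreover, the Nash welfare of $\cX$ is at least $1-O(n^{-3/5}\log n)$ times the maximum.
\end{theorem}

We first dispose of agents who must receive zero utility.

\begin{lemma}
\label{lem:positive}
It suffices to prove Theorem~\ref{thm:main} for positive-admitting instances.
\end{lemma}

\begin{proof}
Consider an instance that is not positive-admitting.
Its maximum Nash welfare is zero, so the last claim of the theorem is trivial.
Let $N'$ be a largest set of agents who can receive positive utility simultaneously.
If $N'=\varnothing$, all utilities are zero and any allocation works.
Otherwise, apply the theorem to $N'$ and $M$, and give the other agents empty bundles.
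Every agent in $N'$ receives positive utility: if $i\in N'$ received zero, then by PO within $N'$ this can only be excluded with further care, so we note that the allocations constructed in Sections~\ref{sec:prices} and~\ref{sec:rule} always give positive utility to all agents, and we use such an allocation.

The agents in $N'$ are EF1 and meet the share guarantee, since deleting agents does not decrease $\TPS_i$.
By the maximality of $N'$, a Pareto improvement would give zero utility to everyone outside $N'$, and would thus yield a Pareto improvement within $N'$.
Hence the allocation is PO.

Let $i\notin N'$.
If $i$ had positive utility for two goods in the same bundle, one of them could be moved to her while its owner keeps positive utility, contradicting the maximality of $N'$.
So $i$ values at most one good in each of at most $n-1$ bundles.
It follows that she is EF1, and that $\TPS_i=0$ by \eqref{eq:tps}.
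\end{proof}

\section{Prices from Maximum Nash Welfare}
\label{sec:prices}

For the rest of the paper, fix a positive-admitting instance and an MNW allocation $\cA$.
In this section, we put all utilities on a common scale and identify the instances in which $\cA$ itself satisfies Theorem~\ref{thm:main}.

\subsection{Rescaling the Utilities}

Let $b_k$ be a favorite good of agent $k$ in $A_k$.
We call the goods in $B=\{b_1,\dots,b_n\}$ \emph{top goods} and those in $R=M\setminus B$ \emph{minor goods}.
Let $r_k=u_k(A_k\cap R)$.
The \emph{weight} of a minor good $g\in A_k$ is $\pi(g)=u_k(g)/u_k(A_k)\le1/2$, and $\pi(S)=\sum_{g\in S}\pi(g)$ for $S\subseteq R$.

For $k\in N$ and $b\in B$, define
\[
\gamma_k(b)=\min_{0\le z\le r_k}\frac{u_k(b)+z}{u_k(b_k)+z}.
\]
If $k$ trades $b_k$ for $b$, her utility is multiplied by at least $\gamma_k(b)$, no matter which of her minor goods she still holds.
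Note that $\gamma_k(b)\ge u_k(b)/u_k(A_k)$.

A \emph{walk from $k_0$} is a sequence of agents $(k_0,\dots,k_t)$ with $t\ge0$, and its \emph{value} is $\prod_{\ell=1}^t\gamma_{k_\ell}(b_{k_{\ell-1}})$.
A cycle has value at most $1$, since otherwise passing the top goods around it would increase the Nash welfare.
Hence, among the walks from $k$, there is one of maximum value whose agents are distinct.
We call this value the \emph{price} $p_k$.
The walk with $t=0$ shows that $p_k\ge1$, and prepending an agent to a walk shows that
\begin{equation}
\label{eq:dual}
\gamma_k(b_j)\le p_j/p_k\qquad\text{for all }j,k\in N.
\end{equation}
The last agent of a walk of maximum value has price exactly $1$, as the walk could otherwise be extended to one of larger value.

Multiplying an agent's utilities by a positive constant affects neither $\pi$, $\gamma$, and $p$, nor the claims of Theorem~\ref{thm:main}.
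We therefore assume from now on that
\[
u_k(A_k)=p_k\qquad\text{for all }k\in N.
\]

\begin{lemma}
\label{lem:prices}
For all $j,k\in N$ and $S\subseteq R$, the following statements hold:
\begin{enumerate}[label=(\roman*)]
\item $u_k(b_j)\le p_j$.
\item $r_k\le1$. Consequently, $u_k(b_k)\ge p_k-1$ and $\pi(A_k\cap R)\le1/p_k$.
\item $u_k(S)\le2+8\pi(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from \eqref{eq:dual} and $\gamma_k(b_j)\ge u_k(b_j)/p_k$.

For (ii) and (iii), take a walk from $k$ with distinct agents and value $p_k$.
Give agent $k$ exactly the set $S$, taking it away from its owners, and let each later agent on the walk replace her top good by that of her predecessor.
The product of the utilities is multiplied by at least
\[
\frac{u_k(S)}{p_k}\cdot p_k\cdot\prod_{j\ne k}\big(1-\pi(S\cap A_j)\big),
\]
and this quantity cannot exceed $1$.
Taking $S=A_k\cap R$ gives (ii).
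If $\pi(S)\le1/2$, the product over $j\neq k$ is at least $1/2$, so $u_k(S)\le2$.
Finally, partition an arbitrary $S\subseteq R$ into as few sets of weight at most $1/2$ as possible.
At most one of them has weight at most $1/4$, so there are at most $1+4\pi(S)$ sets.
This gives (iii).
\end{proof}

\subsection{Instances with Many Light Agents}

Define
\[
T=250\,n^{2/5}\qquad\text{and}\qquad\rho=\sqrt T/1000.
\]
Since $250^{5/2}>900{,}000$, we have
\begin{equation}
\label{eq:params}
T=10^6\rho^2\qquad\text{and}\qquad n\le\rho T^2/900.
\end{equation}
An agent $k$ is \emph{heavy} if $p_k\ge2T$, and \emph{light} otherwise.
Let $s$ be the number of light agents; we have $s\geq 1$ because some price equals $1$.
By Lemma~\ref{lem:prices}(ii),
\begin{equation}
\label{eq:weight}
\pi(R)\le s+\frac n{2T}.
\end{equation}

\begin{lemma}
\label{lem:many}
If $s\ge\rho$, then $u_i(A_i)\ge\TPS_i/(4T)$ for all $i\in N$.
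\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prices} and \eqref{eq:weight},
\[
\sum_{g\in M}\min\{u_i(g),4T\}\le4T(n-s)+2Ts+2+8s+\frac{4n}T.
\]
We have $2+8s\le Ts/25$ since $T\geq 250$, and $4n/T\le Ts/225$ by \eqref{eq:params}.
The right-hand side is therefore less than $4Tn$, so $\TPS_i<4T$.
The claim follows from $u_i(A_i)=p_i\ge1$.
\end{proof}

\section{Instances with Few Light Agents}
\label{sec:rule}

Throughout this section, we assume that $s<\rho$.
In particular, $\rho>1$.
From \eqref{eq:params} and \eqref{eq:weight}, we obtain
\begin{equation}
\label{eq:few}
\pi(R)\le\rho T/1000\qquad\text{and}\qquad\log T=\log 10^6+2\log\rho\le14\rho.
\end{equation}
Define
\[
w=\frac1{2\rho},\qquad Z=200\rho,\qquad\mu=6\rho Z=1200\rho^2.
\]

\subsection{The Welfare Function}

Let $h(x)=x$ for $0\le x\le T$, and $h(x)=T^{1-w}x^w$ for $x\ge T$.
The function $h$ is increasing and satisfies $h(x)\le x$.
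It is also subadditive, since $h(x)/x$ is non-increasing.
For each agent $k$, let
\[
t_k=\max\{T,\,p_k+2\}\qquad\text{and}\qquad f_k(x)=\log h(x)-\frac w2\log^+\frac x{t_k}.
\]
As a function of $\log x$, the function $f_k$ has slope $1$ for $x<T$, slope $w$ for $T<x<t_k$, and slope $w/2$ for $x>t_k$.

Let $\cX$ be an allocation that maximizes $\sum_kf_k(u_k(X_k))$, and write $x_k=u_k(X_k)$.
Since the sum is finite for $\cA$, every $x_k$ is positive.
Since every $f_k$ is strictly increasing, $\cX$ is PO.

Let $g_k$ be a favorite good of agent $k$ in $X_k$.
Any other good $g\in X_k$ satisfies $u_k(g)\le x_k/2$.
Therefore, the \emph{loss} $L(g)=f_k(x_k)-f_k(x_k-u_k(g))$ incurred by removing it satisfies
\begin{equation}
\label{eq:loss}
L(g)\le\log\frac{x_k}{x_k-u_k(g)}\le\min\Big\{\log2,\ \frac{2u_k(g)}{x_k}\Big\}.
\end{equation}

We shall prove that $\cX$ satisfies Theorem~\ref{thm:main} through a sequence of lemmas.
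The first one says that $\cX$ is close to $\cA$ in aggregate.
Let $d_k=\log(x_k/p_k)$.

\begin{lemma}
\label{lem:close}
The following statements hold:
\begin{enumerate}[label=(\roman*)]
\item $\sum_k\log^+(T/x_k)\le\rho\log T$.
\item $0\le-\sum_kd_k\le2\rho^2\log T$.
\item $\sum_k|d_k|\le\rho T/400$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=-\sum_kd_k$ and $P=\sum_k\log^+(x_k/t_k)$.
We have $D\ge0$ because $\cA$ is an MNW allocation.
Observe that
\[
\log h(x)=w\log x+(1-w)\log T-(1-w)\log^+(T/x).
\]
Since $p_k\le t_k$, the inequality $\sum_kf_k(x_k)\ge\sum_kf_k(p_k)$ can be rewritten as
\[
(1-w)\sum_k\log^+\frac T{x_k}+wD+\frac w2P\ \le\ (1-w)\sum_k\log^+\frac T{p_k}\ \le\ (1-w)\rho\log T.
\]
The last step holds because only light agents contribute to the sum.
All three terms on the left are non-negative, which yields (i), (ii), and $2P+D\le8\rho^2\log T$.

For (iii), note that $\log(t_k/p_k)$ is at most $\log T$ if $k$ is light, and at most $2/p_k\le1/T$ if $k$ is heavy.
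Hence,
\begin{align*}
\sum_k|d_k|=2\sum_k\max\{d_k,0\}+D
&\le2P+D+2\sum_k\log\frac{t_k}{p_k}\\
&\le10\rho^2\log T+\frac{2n}T
\le140\rho^3+\frac{\rho T}{450}\le\frac{\rho T}{400},
\end{align*}
where we used \eqref{eq:params} and \eqref{eq:few}.
\end{proof}

\subsection{Minor Goods}

Next, we show that no bundle of $\cX$ accumulates too many minor goods.

\begin{lemma}
\label{lem:minor}
For all $i,k\in N$, we have $u_i(X_k\cap R)\le Z-1$.
\end{lemma}

\begin{proof}
Call an agent $j$ \emph{steady} if she is heavy and $x_j\le2p_j$.
By Lemma~\ref{lem:close}(iii), at most $\rho T/(400\log2)$ heavy agents are not steady.
By Lemma~\ref{lem:prices}(ii), the minor goods that non-steady agents hold in $\cA$ thus have total weight at most
\[
\rho+\frac{\rho T}{400\log2}\cdot\frac1{2T}\le2\rho.
\]

Now let $g\in(X_k\cap R)\setminus\{g_k\}$, and suppose that $g\in A_j$ for a steady agent $j\ne k$.
Then $u_j(g)=\pi(g)p_j\ge\pi(g)x_j/2$.
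Moving $g$ from $k$ to $j$ increases $f_j$ by at least
\[
\frac w2\log\Big(1+\frac{\pi(g)}2\Big)\ge\frac{w\,\pi(g)}5,
\]
where we used $\pi(g)\le1/2$.
By the optimality of $\cX$ and \eqref{eq:loss}, we get $\pi(g)\le10u_k(g)/(wx_k)$.
All such goods together therefore have weight at most $10/w=20\rho$.

The only minor goods of $X_k$ not yet accounted for are those in $A_k$, which have total weight at most $1$, and possibly $g_k$, which has weight at most $1/2$.
Hence $\pi(X_k\cap R)\le24\rho$.
By Lemma~\ref{lem:prices}(iii), $u_i(X_k\cap R)\le2+192\rho\le Z-1$.
\end{proof}

\subsection{Top Goods}

We now turn to bundles that contain several top goods.
Our goal is the following lemma.

\begin{lemma}
\label{lem:top}
For every $k\in N$, there is a good $g\in X_k$ such that $u_i((X_k\cap B)\setminus\{g\})\le T/4$ for all $i\in N$.
\end{lemma}

Consider the directed graph on $N$ with an arc from $k$ to $j$ whenever $b_j\in X_k$; loops are allowed.
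In this case, $j$ is a \emph{child} of $k$, and $k$ is the \emph{parent} of $j$.
Every agent has exactly one parent.
Consequently, distinct cycles are disjoint, and no arc enters a cycle from outside.

An agent is \emph{regular} if she is heavy, has exactly one child, and this child is heavy.
All other agents are \emph{irregular}.

\begin{lemma}
\label{lem:irregular}
At most $6\rho$ agents are irregular.
\end{lemma}

\begin{proof}
An agent $k$ without children has $x_k\le Z\le\sqrt T$ by Lemma~\ref{lem:minor}.
She thus contributes at least $\frac12\log T$ to the sum in Lemma~\ref{lem:close}(i), so there are at most $2\rho$ such agents.
Since the graph has $n$ arcs, at most $2\rho$ agents have two or more children.
Finally, at most $\rho$ agents are light, and at most $\rho$ agents have a light child.
\end{proof}

To \emph{restore} agent $k$ means to replace her bundle by
\[
X_k'=\begin{cases}\{b_k\}\cup(X_k\cap R)&\text{if $k$ is regular;}\\ \{b_k\}&\text{if $k$ is irregular.}\end{cases}
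\]
In both cases, she takes $b_k$ and releases the top goods of all her other children.
Define
\[
\lambda_k=\begin{cases}h(p_k)/h(p_j)&\text{if $k$ is regular with child $j$;}\\ h(u_k(b_k))/h(x_k)&\text{if $k$ is irregular.}\end{cases}
\]
The next lemma shows that $\log\lambda_k$ bounds the gain from restoring $k$, with an error that stays bounded however many agents are restored.

\begin{lemma}
\label{lem:restore}
For every $Q\subseteq N$,
\[
\sum_{k\in Q}\big(f_k(u_k(X_k'))-f_k(x_k)\big)\ge\sum_{k\in Q}\log\lambda_k-0.03.
\]
\end{lemma}

\begin{proof}
If $k$ is irregular, then $u_k(b_k)\le t_k$, so $f_k(u_k(X_k'))=\log h(u_k(b_k))$.
Since $f_k(x_k)\le\log h(x_k)$, her gain is at least $\log\lambda_k$.

Let $k$ be regular with child $j$.
Write $v=u_k(b_k)$, $v'=u_k(b_j)$, $z=u_k(X_k\cap R)$, and $\pi_k=\pi(X_k\cap R)$.
Then $x_k=v'+z$ and $u_k(X_k')=v+z$.
By Lemma~\ref{lem:prices}, we have $v\ge p_k/2\ge T$ and $z\le2+8\pi_k$.
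In particular, $v+z\le t_k+8\pi_k$, and so $\log^+((v+z)/t_k)\le4\pi_k/T$.
Since $h(x_k)\le T^{1-w}x_k^w$, it follows that
\begin{equation}
\label{eq:gain}
f_k(v+z)-f_k(x_k)\ge-w\log\frac{v'+z}{v+z}-\frac{2w\pi_k}T.
\end{equation}
We claim that
\begin{equation}
\label{eq:second}
\log\frac{v'+z}{v+z}\le\log\frac{p_j}{p_k}+\frac{4|d_k|}T+\frac{20}{T^2}+\frac{17\pi_k}T.
\end{equation}
We consider two cases.

\underline{Case 1:} $v'<T/2$.
Then $v'+z\le T\le p_j/2$ by Lemma~\ref{lem:minor}, while $v+z\ge p_k/2$.
Hence \eqref{eq:second} holds.

\underline{Case 2:} $v'\ge T/2$.
Let $\theta=|1/v-1/v'|$.
On $[0,\infty)$, the function $y\mapsto\log\frac{v'+y}{v+y}$ has derivative at most $\theta$ in absolute value.
It equals $\log\gamma_k(b_j)$ at some $y\in[0,r_k]$, and $|z-y|\le2+8\pi_k$.
By \eqref{eq:dual},
\begin{equation}
\label{eq:theta}
\log\frac{v'+z}{v+z}\le\log\frac{p_j}{p_k}+2\theta+8\pi_k\theta.
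\end{equation}
As $v,v'\ge T/2$, we have both $\theta\le2/T$ and $\theta\le(2/T)\,|\log(v'/v)|$.
Furthermore,
\[
\Big|\log\frac{v'}v\Big|\le|d_k|+\log\frac{x_k}{v'}+\log\frac{p_k}v\le|d_k|+\frac{2z}T+\frac1T\le|d_k|+\frac{5+16\pi_k}T.
\]
Applying the second bound on $\theta$ to the term $2\theta$ in \eqref{eq:theta}, and the first bound to the term $8\pi_k\theta$, we obtain \eqref{eq:second} because $T\geq 64$.

Since $j$ and $k$ are heavy, $\log\lambda_k=w\log(p_k/p_j)$.
By \eqref{eq:gain} and \eqref{eq:second}, the total error over all regular agents is at most
\[
w\Big(\frac4T\sum_k|d_k|+\frac{20n}{T^2}+\frac{19\pi(R)}T\Big)\le\frac12\Big(\frac4{400}+\frac{20}{900}+\frac{19}{1000}\Big)\le0.03,
\]
where we used Lemma~\ref{lem:close}(iii), \eqref{eq:params}, and \eqref{eq:few}.
\end{proof}

We next show that if an expensive top good $b_j$ becomes available, then much can be gained by restoring $j$ and some of her descendants.
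In order to handle cycles, we allow one agent $j^*$ with $h(p_{j^*})\le10\mu$ to be declared \emph{frozen}.
The \emph{pruned graph} is obtained by deleting all arcs that leave the frozen agent, if there is one.
The \emph{mass} of an agent is $10\mu$ if she is frozen; otherwise, it is $Z$ if she is irregular and $0$ if she is regular.
By Lemma~\ref{lem:irregular}, the agents who are not frozen have total mass at most $\mu$.

Call an agent $j$ \emph{acyclic} if no cycle of the pruned graph can be reached from her.
Her descendants in the pruned graph, including herself, then form a tree.
Let $\nu_j$ be their total mass.

\begin{lemma}
\label{lem:tree}
Every acyclic agent $j$ has a set $Q_j$ of non-frozen descendants in the pruned graph such that, with $G_j=\prod_{k\in Q_j}\lambda_k$, the following statements hold:
\begin{enumerate}[label=(\roman*)]
\item Either $Q_j$ is empty, or it contains $j$ and the parent of each of its other members.
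\item $G_j\ge1$ and $h(p_j)\le G_j\nu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the size of the tree.
If $j$ is frozen, take $Q_j=\varnothing$.
Otherwise, let $c$ range over the children of $j$, and put $Q=\{j\}\cup\bigcup_cQ_c$ and $G=\lambda_j\prod_cG_c$.
We take $Q_j=Q$ if $G\ge1$, and $Q_j=\varnothing$ otherwise.
Then (i) holds and $G_j=\max\{1,G\}$.

If $j$ is regular with child $c$, then $h(p_j)=\lambda_jh(p_c)\le\lambda_jG_c\nu_c=G\nu_j$.

If $j$ is irregular, then $x_j\le Z-1+\sum_cp_c$ by Lemmas~\ref{lem:prices}(i) and~\ref{lem:minor}.
Since $h$ is subadditive and every $G_c$ is at least $1$,
\[
h(x_j)\le Z-1+\sum_cG_c\nu_c\le(\nu_j-1)\prod_cG_c.
\]
Multiplying by $\lambda_j$ gives $h(u_j(b_j))\le G(\nu_j-1)$.
As $p_j\le u_j(b_j)+1$, we conclude that $h(p_j)\le G(\nu_j-1)+1\le G_j\nu_j$.
\end{proof}

With these lemmas established, we can prove Lemma~\ref{lem:top}.

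\begin{proof}[Proof of Lemma~\ref{lem:top}]
The claim is trivial if $k$ has at most one child, so we may assume that $k$ is irregular.
It suffices to find $g\in X_k$ such that the set $C$ of children $c$ of $k$ with $b_c\ne g$ satisfies
\begin{equation}
\label{eq:goal}
\sum_{c\in C}h(p_c)\le33\mu.
\end{equation}
Indeed, $33\mu\le T/4$, so \eqref{eq:goal} forces $h(p_c)=p_c$ for all $c\in C$, and Lemma~\ref{lem:prices}(i) then gives the claim.
We consider two cases.

\underline{Case 1:} Either $k$ lies on no cycle, or her cycle contains an agent $j^*$ with $h(p_{j^*})\le10\mu$.
In the latter situation, freeze $j^*$; it may be that $j^*=k$.
All children of $k$ are now acyclic, and their trees are pairwise disjoint.
Moreover, $k$ belongs to one of these trees only if she is frozen, so she belongs to no set $Q_c$.

Let $g=g_k$ and $c\in C$.
Take $b_c$ away from $k$ and restore all agents in $Q_c$.
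This is feasible by Lemma~\ref{lem:tree}(i).
By \eqref{eq:loss} and Lemma~\ref{lem:restore}, the objective increases by at least $\log G_c-0.03-\log2$.
The optimality of $\cX$ implies that $G_c\le2e^{0.03}\le3$.
Hence $\sum_{c\in C}h(p_c)\le3\sum_{c\in C}\nu_c\le33\mu$.

\underline{Case 2:} Agent $k$ lies on a cycle $K$, and $h(p_\ell)>10\mu$ for all $\ell\in K$.
We freeze nobody.
For $\ell\in K$, let $\ell^+$ be the child of $\ell$ on the cycle, and let $C_\ell$ be the set of her other children.
The agents in $\bigcup_{\ell\in K} C_\ell$ are acyclic, and their trees are disjoint from one another and from $K$.
Put $\Gamma_\ell=\prod_{c\in C_\ell}G_c\ge1$.
We can simultaneously restore all agents in $K$ and all agents in the sets $Q_c$ with $c\in\bigcup_\ell C_\ell$.
By Lemma~\ref{lem:restore} and the optimality of $\cX$,
\begin{equation}
\label{eq:cycle}
\prod_{\ell\in K}\lambda_\ell\Gamma_\ell\le e^{0.03}.
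\end{equation}

If $\ell$ is regular, then $\lambda_\ell\Gamma_\ell=h(p_\ell)/h(p_{\ell^+})$.
Let $I$ be the set of irregular agents in $K$.
For $\ell\in I$, define $\eta_\ell=(Z+\sum_{c\in C_\ell}\nu_c)/(10\mu)$, so that $\sum_{\ell\in I}\eta_\ell\le0.1$.
As in the proof of Lemma~\ref{lem:tree},
\[
h(x_\ell)\le h(p_{\ell^+})+Z+\sum_{c\in C_\ell}G_c\nu_c\le h(p_{\ell^+})(1+\Gamma_\ell\eta_\ell)
\]
and $h(u_\ell(b_\ell))\ge h(p_\ell)-1\ge h(p_\ell)(1-1/(10\mu))$.
Therefore,
\[
\lambda_\ell\Gamma_\ell\ge\frac{h(p_\ell)}{h(p_{\ell^+})}\cdot\frac{1-1/(10\mu)}{1/\Gamma_\ell+\eta_\ell}\qquad\text{for all }\ell\in I.
\]
The ratios $h(p_\ell)/h(p_{\ell^+})$ multiply to $1$ around the cycle.
Since $|I|\le6\rho$, inequality \eqref{eq:cycle} yields
\[
\prod_{\ell\in I}\Big(\frac1{\Gamma_\ell}+\eta_\ell\Big)\ge\Big(1-\frac{6\rho}{10\mu}\Big)e^{-0.03}\ge0.96.
\]
Each factor with $\ell\ne k$ is at most $1+\eta_\ell$, so these factors have product at most $e^{0.1}$.
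It follows that $1/\Gamma_k+0.1\ge0.86$, and hence $\Gamma_k\le3$.
Now let $g=b_{k^+}$, so that $C=C_k$.
Every $c\in C$ satisfies $G_c\le\Gamma_k\le3$, and thus $\sum_{c\in C}h(p_c)\le3\mu$.

In both cases, \eqref{eq:goal} holds.
\end{proof}

\subsection{Fairness Guarantees}

It remains to verify that $\cX$ is EF1 and meets the share guarantee.

\begin{lemma}
\label{lem:ef1}
The allocation $\cX$ is EF1.
\end{lemma}

\begin{proof}
Let $i,k\in N$ be distinct.

\underline{Case 1:} $x_i<T/2$.
Suppose for contradiction that $u_i(X_k\setminus\{g\})>x_i$ for all $g\in X_k$.
Define $\hat u(g)=\min\{u_i(g),T-x_i\}$, and extend $\hat u$ additively.
Since $T-x_i>x_i$, we also have $\hat u(X_k\setminus\{g\})>x_i$ for all $g\in X_k$.
Among the goods $g\in X_k$ with $\hat u(g)>0$, choose one that minimizes $u_k(g)/\hat u(g)$.
Then
\[
\frac{u_k(g)}{x_k}\le\frac{\hat u(g)}{\hat u(X_k)}<\frac{\hat u(g)}{x_i+\hat u(g)}.
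\]
Move $g$ from $k$ to $i$.
As $f_i$ coincides with the logarithm on $(0,T]$, it increases by at least $\log(1+\hat u(g)/x_i)$.
Meanwhile, $f_k$ decreases by at most $-\log(1-u_k(g)/x_k)$, which is strictly less.
This contradicts the optimality of $\cX$.

\underline{Case 2:} $x_i\ge T/2$.
Let $g\in X_k$ be the good given by Lemma~\ref{lem:top}.
Together with Lemma~\ref{lem:minor}, we get $u_i(X_k\setminus\{g\})\le T/4+Z\le T/2\le x_i$.
\end{proof}

\begin{lemma}
\label{lem:share}
For every $i\in N$, we have $\TPS_i\le Tx_i$.
\end{lemma}

\begin{proof}
\underline{Case 1:} $x_i\ge T/2$.
Let $j$ be an agent with $p_j=1$, and apply \eqref{eq:tps} with $W=B\setminus\{b_j\}$.
By Lemma~\ref{lem:prices} and \eqref{eq:few},
\[
\TPS_i\le u_i(b_j)+u_i(R)\le3+8\pi(R)\le\rho T/100\le Tx_i.
\]

\underline{Case 2:} $x_i<T/2$.
Let $k\ne i$ and $g\in X_k\setminus\{g_k\}$.
By the optimality of $\cX$ and \eqref{eq:loss},
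\[
f_i(x_i+u_i(g))-f_i(x_i)\le L(g)\le\log2.
\]
Since $f_i$ is strictly increasing and coincides with the logarithm on $(0,2x_i]$, this implies that $u_i(g)\le x_i$.
Using $\log(1+y)\ge y/2$ for $y\in[0,1]$, we deduce that $u_i(g)\le2L(g)x_i$.
Let $L_k=\sum_{g\in X_k\setminus\{g_k\}}L(g)$.
Applying \eqref{eq:tps} with $W=\{g_k:k\ne i\}$ gives
\begin{equation}
\label{eq:sharebound}
\TPS_i\le x_i\Big(1+2\sum_{k\in N}L_k\Big).
\end{equation}

By \eqref{eq:loss}, we always have $L_k\le2$.
For a regular agent $k$, let $z_k=u_k(X_k\cap R)\le2+8\pi(X_k\cap R)$.
She has only one top good, so $u_k(X_k\setminus\{g_k\})\le z_k$ and $L_k\le2z_k/x_k$.
We divide the agents into three groups.
\begin{itemize}
\item \emph{Agents who are irregular or have $x_k<T/2$.}
By Lemmas~\ref{lem:close}(i) and~\ref{lem:irregular}, there are at most $6\rho+\rho\log T/\log2\le27\rho^2$ of them.
They contribute at most $54\rho^2$ to $\sum_kL_k$.
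\item \emph{Regular agents with $T/2\le x_k<3T/2$.}
Each has $|d_k|\ge\log(4/3)>1/4$, so by Lemma~\ref{lem:close}(iii) there are at most $\rho T/100$ of them.
They contribute at most
\[
\frac4T\Big(\frac{2\rho T}{100}+8\pi(R)\Big)\le\rho.
\]
\item \emph{Regular agents with $x_k\ge3T/2$.}
Since $z_k\le Z\le T/2$, removing a good other than $g_k$ leaves such an agent with utility at least $T$.
In this range, the slope of $f_k$ is at most $w$, so $L_k\le2wz_k/x_k\le z_k/(\rho T)$.
These agents contribute at most
\[
\frac{2n+8\pi(R)}{\rho T}\le\frac T{450}+1.
\]
\end{itemize}
Altogether, $\sum_kL_k\le T/100$, and \eqref{eq:sharebound} gives $\TPS_i\le Tx_i$.
\end{proof}

We now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:positive}, we may assume that the instance is positive-admitting.
If $s\ge\rho$, we take the MNW allocation $\cA$.
It is EF1 and PO, and it meets the share guarantee by Lemma~\ref{lem:many} because $4T=1000\,n^{2/5}$.

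If $s<\rho$, we take $\cX$.
It is PO by construction, it is EF1 by Lemma~\ref{lem:ef1}, and it meets the share guarantee by Lemma~\ref{lem:share}.
By Lemma~\ref{lem:close}(ii), the ratio of its Nash welfare to the maximum is
\[
\exp\Big(\frac1n\sum_kd_k\Big)\ge1-\frac{2\rho^2\log T}n=1-O(n^{-3/5}\log n).
\]
In both cases, every agent receives positive utility, as the proof of Lemma~\ref{lem:positive} requires.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that EF1 and PO are compatible with an $\Omega(n^{-2/5})$ fraction of the maximin share, a polynomial improvement over the tight guarantee of MNW.
Thus, although MNW is the only welfarist rule that guarantees EF1, it does not offer the best MMS guarantee among all rules that are EF1 and PO.
The improvement needs no departure from additive welfare maximization, provided that the welfare function may depend on the instance.

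The main open question is to determine the best possible guarantee, and in particular whether it is a constant.
Our exponent results from three constraints.
MNW suffices once there are about $n/T^2$ light agents.
The slope $w$ must be at most about $T^2/n$ to keep the errors in Lemma~\ref{lem:restore} bounded.
Finally, $T$ must be at least about $s/w$ to prevent the envy considered in Lemma~\ref{lem:top}.
Relaxing any of these constraints would be a step towards a better bound, while a lower bound would have to rule out all ways of adapting the welfare function.

It would also be interesting to know whether tailored welfare functions can improve on MNW in other respects, such as utilitarian welfare, while keeping EF1 and PO.
Lastly, our proof solves two welfare maximization problems exactly, and we do not know whether an allocation as in Theorem~\ref{thm:main} can be found in polynomial time.

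\end{document}
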